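# An elementary proof that LH ⓜ V is local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg proved that the Mal'cev product LH ⓜ V of a local pseudovariety V is local in two cases: when H is Fitting and V contains the Brandt monoid, and when H is nontrivial and closed under extension. We give a short, self-contained proof that uses no decomposition theory and no profinite methods. An appendix, not needed for this proof, adapts the argument to every Fitting H and every local V, answering a question of Steinberg.

## 1. Introduction

A pseudovariety $\mathbf V$ of finite monoids is *local* if every finite category whose local monoids lie in $\mathbf V$ divides a member of $\mathbf V$ (Tilson [12]). A pseudovariety $\mathbf H$ of groups is *Fitting* if every finite group has a largest normal subgroup in $\mathbf H$, called its $\mathbf H$-radical. Extension-closed pseudovarieties are Fitting.

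**Theorem A** (Steinberg [9]). *Let $\mathbf H$ be a pseudovariety of groups and $\mathbf V$ a local pseudovariety of monoids. Then $\mathbf{LH}\,ⓜ\,\mathbf V$ is local if either*

1. *$\mathbf H$ is Fitting and $\mathbf V$ contains the six-element Brandt monoid $B_2^1$, or*
2. *$\mathbf H$ is nontrivial and closed under extension.*

### Previous proofs

Steinberg's is the only proof of the full statement that I know. It relies on five substantial results:

- the Rhodes–Tilson description of the largest $\mathbf{LH}$-congruence by generalized group mapping semigroups (see [2, 5]);
- the theorem of Rhodes, Tilson and Weil on kernel categories of maximal proper surmorphisms [6, 7];
- the kernel theorem for morphisms of categories;
- the description of $\mathbf{LH}\,ⓜ\,\mathbf V$ by iterated two-sided semidirect products [6, 7];
- the locality of nontrivial pseudovarieties of groups [12].

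Other proofs treat special cases. Jones and Trotter [4] proved that $\mathbf{DS}=\mathbf{LG}\,ⓜ\,\mathbf{Sl}$ is local, where $\mathbf G$ is all groups and $\mathbf{Sl}$ is all semilattices. They also use the kernel theorem and iterated products. Costa and Escada [3] used pseudoidentities to reprove case (1) for $\mathbf H=\mathbf G$ and for trivial $\mathbf H$. For trivial $\mathbf H$ they also removed the hypothesis $B_2^1\in\mathbf V$, extending work of Almeida [1]. That argument depends on the locality of $\mathbf{DS}$.

### What is new

Sections 2–5 prove Theorem A without citing any of these results. The only outside input is two textbook facts about finite semigroups.

The main simplification is in case (2). We choose a monoid that confuses as few pairs of arrows as possible, and consider a maximal arrow that it still confuses with another. Two explicit group labellings then give a contradiction. This replaces the last four results in the list. The first is replaced by a one-line definition of the congruence and a direct verification.

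The appendix proves the following stronger statement, asked for in the introduction of [9]. For trivial $\mathbf H$ it is due to Costa and Escada. To my knowledge the general case is new.

**Theorem B.** *If $\mathbf H$ is Fitting and $\mathbf V$ is local, then $\mathbf{LH}\,ⓜ\,\mathbf V$ is local.*

### Credit for ideas

Passing first to a radical quotient is Steinberg's plan, and Section 4 is his consolidation argument written out. Lemma 2 is a concrete form of the block product [6, 10]. Cutting a word where it first enters a $\mathcal J$-class goes back to Schützenberger [8]. The telescoping product is the usual cocycle of the Schützenberger representation. Choosing an optimal morphism is familiar from the theory of pointlike sets.

## 2. Conventions

All categories and monoids are finite, except free monoids. Arrows are composed from left to right. The local monoid of a category $C$ at an object $c$ is $C_c$. Sets such as $sC$ and $eCe$ consist of all defined products of the indicated form.

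An arrow $x$ is a *factor* of $y$ if $y=pxq$ for some $p,q$. Write $x\,\mathcal J\,y$ if each is a factor of the other, and $x\,\mathcal R\,y$ if $xC=yC$. An arrow $s$ is *regular* if $s\in sCs$. We use **stability**:

$$xy\,\mathcal J\,x\ \Rightarrow\ x\in xyC,\qquad\qquad xy\,\mathcal J\,y\ \Rightarrow\ y\in Cxy.$$

Indeed, $x=pxyq$ gives $x=p^nx(yq)^n$, so $x=x(yq)^n$ once $(yq)^n$ is idempotent. The other implication is dual.

The two textbook facts are these. A finite monoid with only one idempotent is a group. Every nonempty finite semigroup $S$ has an idempotent $\varepsilon$ such that $\varepsilon S\varepsilon$ is a group (take one in the minimal ideal).

**Paths.** Let $A$ be the set of arrows of $C$, viewed as an alphabet. A *path* is a composable word, with one empty path at each object. Its product in $C$ is its *value* $[w]$. Arrows or paths are *coterminal* if they have the same source and the same target.

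A morphism $\mu:A^*\to M$ *evaluates* $C$ if coterminal paths with the same image have the same value. Such a morphism exists exactly when $C$ divides $M$. Given $\mu$, the division is $s\mapsto\{\mu(w):[w]=s\}$. Given a division, choose $\mu(a)$ in the image of $a$.

**Mal'cev products.** For a monoid morphism $\varphi:M\to N$ and an idempotent $\varepsilon\in M$, put

$$\ker_\varepsilon\varphi=\{x\in\varepsilon M\varepsilon:\varphi(x)=\varphi(\varepsilon)\}.$$

We call $\varphi$ an *$\mathbf{LH}$-morphism* if all these kernels are groups in $\mathbf H$. The pseudovariety $\mathbf W=\mathbf{LH}\,ⓜ\,\mathbf V$ consists of the quotients of monoids having an $\mathbf{LH}$-morphism into a member of $\mathbf V$.

From now on $\mathbf H$ is Fitting, $\mathbf V$ is local, and all local monoids of $C$ lie in $\mathbf W$. We must evaluate $C$ in a member of $\mathbf W$.

## 3. The radical congruence

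**Lemma 1.** *There is a congruence $\equiv$ on $C$ such that*

- (a) *for each idempotent $e$, the set $K_e=\{s\in eCe:s\equiv e\}$ is a group in $\mathbf H$;*
- (b) *the local monoids of $C/{\equiv}$ lie in $\mathbf V$.*

*Proof.* Let $G_e$ be the group of units of $eCe$, and $P_e$ its $\mathbf H$-radical. For coterminal $s,t$, put $s\equiv t$ if

$$xsy\in P_e\iff xty\in P_e$$

for all idempotents $e$ and all $x\in eC$, $y\in Ce$ for which the products are defined. This is a congruence. Taking $x=y=e$ shows that $K_e$ is a submonoid of $P_e$, which proves (a).

For (b), fix an object $c$, a surjective morphism $\pi:M\to C_c$, and an $\mathbf{LH}$-morphism $\varphi$ from $M$ into a member of $\mathbf V$. Let $\varphi(m)=\varphi(m')$, and put $s=\pi(m)$, $t=\pi(m')$. It suffices to show $s\equiv t$, since then $C_c/{\equiv}$ is a quotient of $\varphi(M)$. By symmetry, we may assume $xsy\in P_e$ and need only prove $xty\in P_e$.

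*Move $e$ to the object $c$.* Put $z=sy(xsy)^{-1}$. Then $xz=e$, and $f=zx$ is an idempotent of $C_c$. The map $r\mapsto zrx$ is an isomorphism $eCe\to fCf$, with inverse $r\mapsto xrz$. It carries $P_e$ onto $P_f$, and carries $xsy$ and $xty$ to $fs(yx)$ and $ft(yx)$. Replacing $(e,x,y)$ by $(f,f,yx)$, we may assume $e,x,y\in C_c$.

*Lift to $M$.* Let $S=\pi^{-1}(G_e)$, and choose an idempotent $\varepsilon\in S$ such that $G=\varepsilon S\varepsilon$ is a group. Then $\pi(\varepsilon)=e$ and $\pi(G)=G_e$. The group $L=\ker_\varepsilon\varphi\in\mathbf H$ has identity $\varepsilon$, so $\pi(L)\subseteq G_e$ and $L\subseteq G$. Thus $L$ is the kernel of $\varphi|_G$. Hence $\pi(L)$ is a normal $\mathbf H$-subgroup of $G_e$, and $\pi(L)\subseteq P_e$.

Lift $x,y$ to $x'\in\varepsilon M$ and $y'\in M\varepsilon$. Then $x'my'\in G$, and $(x'my')^{-1}(x'm'y')\in L$. Applying $\pi$ gives $(xsy)^{-1}(xty)\in P_e$, so $xty\in P_e$. ∎

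Since $\mathbf V$ is local, $C/{\equiv}$ is evaluated in some $N\in\mathbf V$. Replacing each letter by its $\equiv$-class gives a morphism $\theta:A^*\to N$ such that, for coterminal paths $u,v$,

$$\theta(u)=\theta(v)\ \Longrightarrow\ [u]\equiv[v].\tag{3.1}$$

## 4. Proof of Theorem A(1)

View $B_2^1$ as the monoid of $2\times2$ matrices consisting of $0$, the identity, and the matrix units $E_{ij}$ with $i,j\in\{0,1\}$. For each object $c$, define $\beta_c:A^*\to B_2^1$ by $\beta_c(a)=E_{ij}$, where $i=1$ exactly when $a$ starts at $c$, and $j=1$ exactly when $a$ ends at $c$.

Only the empty word maps to the identity. A nonempty word $w$ is a path exactly when all $\beta_c(w)$ are nonzero, and these matrices then give its endpoints. Since $B_2^1\in\mathbf V$, we may include all $\beta_c$ as coordinates of $\theta$.

Make $A\cup\{0,1\}$ a monoid by adjoining a zero and an identity to $C$ and setting undefined products equal to $0$. Let $\delta:A^*\to A\cup\{0,1\}$ be multiplication. The morphism $(\delta,\theta)$ evaluates $C$. Let $M$ be its image and $\varphi:M\to N$ the projection.

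Consider an idempotent $\varepsilon=(e,n)$ of $M$. If $e\in\{0,1\}$, then $\varepsilon$ is the only element above $n$, because $\theta$ recognizes non-paths and the empty word. Otherwise all words in $\theta^{-1}(n)$ are paths coterminal with $e$, and (3.1) gives $\ker_\varepsilon\varphi\subseteq K_e\times\{n\}$. So $\varphi$ is an $\mathbf{LH}$-morphism and $M\in\mathbf W$. ∎

## 5. Proof of Theorem A(2)

### Labellings

Let $\mu:A^*\to M$ be a morphism and $K$ a group. A *labelling* is any map $\gamma:M\times A\times M\to K$. For $w=a_1\cdots a_\ell$ and $m,n\in M$, put

$$\gamma_{m,n}(w)=\prod_{i=1}^{\ell}\gamma\bigl(m\,\mu(a_1\cdots a_{i-1}),\ a_i,\ \mu(a_{i+1}\cdots a_\ell)\,n\bigr),$$

and write $\gamma(w)=\gamma_{1,1}(w)$. Since

$$\gamma_{m,n}(uv)=\gamma_{m,\,\mu(v)n}(u)\ \gamma_{m\mu(u),\,n}(v),\tag{5.1}$$

the map $\mu^\gamma(w)=\bigl(\mu(w),(\gamma_{m,n}(w))_{m,n}\bigr)$ is a morphism onto a finite monoid $M^\gamma$. Let $\pi:M^\gamma\to M$ be the projection, and write $x_{m,n}$ for the other coordinates of $x\in M^\gamma$.

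**Lemma 2.** *Let $\varepsilon\in M^\gamma$ be idempotent and put $h=\pi(\varepsilon)$. Then $x\mapsto(x_{mh,hn})_{m,n}$ embeds $\ker_\varepsilon\pi$ in the group $K^{M\times M}$.*

*Proof.* The map is multiplicative by (5.1). It is injective because $x=\varepsilon x\varepsilon$ gives $x_{m,n}=\varepsilon_{m,hn}\,x_{mh,hn}\,\varepsilon_{mh,n}$. ∎

**Lemma 3.** *Let $\pi:M'\to M$ and $\varphi:M\to M''$ be monoid morphisms. If $\ker_\varepsilon\pi$ and $\ker_{\pi(\varepsilon)}\varphi$ are groups, then so is $Q=\ker_\varepsilon(\varphi\circ\pi)$. It has $\ker_\varepsilon\pi$ as a normal subgroup, and the quotient embeds in $\ker_{\pi(\varepsilon)}\varphi$.*

*Proof.* The map $\pi$ sends $Q$ into the group $\ker_{\pi(\varepsilon)}\varphi$, and the preimage of the identity is the group $\ker_\varepsilon\pi$. So $\varepsilon$ is the only idempotent of $Q$, and the assertions follow. ∎

### An optimal morphism

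Now let $\mathbf H$ be nontrivial and closed under extension. For a morphism $\mu:A^*\to M$, write $s\approx_\mu t$ if there are coterminal paths $u,v$ with values $s,t$ and $\mu(u)=\mu(v)$.

Call $\mu$ *admissible* if $M$ has an $\mathbf{LH}$-morphism into a member of $\mathbf V$ and $\approx_\mu$ is contained in $\equiv$. By (3.1), $\theta$ is admissible. Choose an admissible $\mu$ for which $\approx_\mu$ has the fewest pairs, and write $\approx$ for this relation.

By Lemmas 2 and 3, $\mu^\gamma$ is admissible for every labelling $\gamma$ in a group of $\mathbf H$. Its relation is contained in $\approx$, and so equals $\approx$. Therefore:

> **(∗)** If $s\approx t$, then for every labelling $\gamma$ in a group of $\mathbf H$ there are paths $u,v$ with values $s,t$ and $\gamma(u)=\gamma(v)$.

We show that $\approx$ is equality, which means that $\mu$ evaluates $C$.

Call $s$ *ambiguous* if $s\approx t$ for some $t\neq s$. Suppose there is an ambiguous arrow, and choose one that is $\mathcal J$-maximal: all its ambiguous factors lie in its own $\mathcal J$-class $J$. Let $U$ be the set of its factors outside $J$. Then $U$ is closed under taking factors and contains no ambiguous arrow. Every factor of an element of $J$ lies in $U\cup J$.

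### Step 1: record where a path leaves U

*Claim. If $s\in J$ and $s\approx t\ne s$, then $s$ is regular and $t\in sC\cap Cs$.*

By left–right symmetry it suffices to show that $s$ is regular and $t\in sC$. Let $c$ be the source of $s$. If $1_c\in J$, stability gives $1_c\in sC$, and both statements follow. So assume $1_c\in U$.

Call a path $pa$ from $c$, with $a$ a letter, an *exit* if $[p]\in U$ and $[pa]\notin U$. Every path from $c$ has at most one exit as a prefix. A path with value $s$ has exactly one. Since no arrow of $U$ is ambiguous, whether a path $pa$ from $c$ is an exit depends only on $(\mu(p),a)$.

Give distinct nonidentity labels to the triples $(\mu(p),a,n)$ with $pa$ an exit and $n\in M$. Give all other triples the identity label. This is possible because $\mathbf H$, being nontrivial, contains arbitrarily large groups. By (∗), there are paths $paq$ and $p'aq'$ with values $s$ and $t$ such that

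$$pa\text{ is an exit},\qquad\mu(p)=\mu(p'),\qquad\mu(q)=\mu(q').$$

As $[p]\in U$, we have $[p]=[p']$. Thus $s=x[q]$ and $t=x[q']$, where $x=[pa]\in J$. Stability gives $x\in sC$, so $t\in sC$.

Since $s\ne t$, the arrow $[q]$ is ambiguous, and so lies in $J$. Stability gives $[q]\in Cs$. Hence $s=x[q]\in sCs$, which proves the claim.

### Step 2: group coordinates

Let $e$ be any idempotent and $R$ its $\mathcal R$-class. For $r\in R$ choose $z\in Ce$ with $rz=e$. Then $rzr=r$.

The group $K_e$ acts on $R$ by left multiplication. The action is free, since $kr=r$ gives $k=krz=e$. Choosing a representative of each orbit, we obtain a map $\kappa:R\to K_e$ with

$$\kappa(kr)=k\,\kappa(r).$$

Moreover, for $r\in R$,

$$r'\equiv r\ \text{ and }\ r'\in rC\cap Cr\quad\Longrightarrow\quad r'\in K_e\,r.\tag{5.2}$$

Indeed, $k=r'z$ lies in $eCe$ and $k\equiv rz=e$, so $k\in K_e$. Also $kr=r'zr=r'$, because $r'\in Cr$ and $rzr=r$.

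### Step 3: record the group coordinate

Fix $s\in J$ and $t\neq s$ with $s\approx t$. By Step 1, $s=ss's$ for some $s'$. Apply Step 2 to the idempotent $e=ss'$, so that $s\in R\subseteq J$. By Step 1 and (5.2),

$$r\in R\ \text{ and }\ r\approx r'\quad\Longrightarrow\quad r'\in K_e\,r.\tag{5.3}$$

For each path $pa$ with $e[pa]\in R$, we also have $e[p]\in R$. For all $n\in M$ put

$$\gamma(\mu(p),a,n)=\kappa(e[p])^{-1}\,\kappa(e[pa])\in K_e.$$

Give all other triples the identity label.

This is well defined. Suppose $p'a$ is another such path and $\mu(p')=\mu(p)$. The paths $ep$ and $ep'$ show that $e[p]\approx e[p']$. By (5.3), $e[p']=k\,e[p]$ for some $k\in K_e$. Then $e[p'a]=k\,e[pa]$ too, and $k$ cancels from the label.

For a path $w$ with value in $R$, the product of the labels telescopes:

$$\gamma(w)=\kappa(e)^{-1}\kappa([w]).$$

By (5.3), $t=ks\in R$ for some $k\in K_e$. Now (∗) gives $\kappa(s)=\kappa(t)=k\,\kappa(s)$. So $k=e$ and $t=s$, a contradiction.

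Thus $\mu$ evaluates $C$ in a member of $\mathbf W$. **This completes the proof of Theorem A.** ∎

## Appendix: every Fitting pseudovariety

Here we prove Theorem B. Without closure under extension, we must arrange that one of the two kernels in Lemma 3 is always trivial.

Let $\mathbf{DS}$ be the pseudovariety of monoids whose regular $\mathcal J$-classes are subsemigroups. We use three published facts:

- Every nontrivial pseudovariety of groups is local [12].
- A pseudovariety of monoids not containing $B_2^1$ is contained in $\mathbf{DS}$ (see [3, §§1 and 4.1]).
- $\mathbf{LG}\,ⓜ\,\mathbf{DS}=\mathbf{DS}$ (see [3, §4.1]).

Suppose $\mathbf V$ consists of groups. Then so does $\mathbf W$, because for a morphism $\varphi$ into a group, $\ker_1\varphi$ contains every idempotent. The trivial pseudovariety is not local, since it cannot distinguish two parallel arrows between distinct objects. So $\mathbf W$ is nontrivial, and hence local.

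By Theorem A(1), we may now assume that $\mathbf V$ contains the two-element semilattice and that $\mathbf W\subseteq\mathbf{DS}$. Let $\operatorname{alph}(w)$ be the set of letters of $w$, its *content*. Include it as a coordinate of $\theta$.

**Lemma 4.** *In a category with local monoids in $\mathbf{DS}$, let $wa$ be a path such that the letter $a$ occurs in $w$. If $r[w]\,\mathcal R\,r$, then $r[wa]\,\mathcal R\,r$.*

*Proof.* Write $r=r[w]z$ and let $e$ be an idempotent power of $[w]z$, so that $re=r$. Write $w=paq$ and put $x=e[w]$, $y=e[p]$. Choose $x'$ with $xx'=e$, and put $y'=a[q]x'$, so that $yy'=e$.

The idempotents $f=x'x$ and $f'=y'y$ lie in the same local monoid. They are $\mathcal J$-equivalent there, since $f=(x'y)f'(y'x)$ and $f'=(y'x)f(x'y)$. Hence $ff'\,\mathcal J\,f$, and stability gives $f\in ff'C\subseteq faC$. Multiplying on the left by $rx$ gives $r[w]\in r[wa]C$. ∎

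For $B\subseteq A$, call a morphism $\lambda$ from $B^*$ onto a finite monoid *good* if $\lambda(w)$ determines $\theta(w)$ and the induced map to $N$ is an $\mathbf{LH}$-morphism. The *kernels of $\lambda$* are those of this induced map. A finite product of good morphisms is good, since its kernels embed in products of kernels.

We prove by induction on $|B|$ that some good morphism evaluates all paths over $B$. The case $B=A$ is Theorem B, and $B=\varnothing$ is trivial.

Fix $B\neq\varnothing$. Replace $C$ by the subcategory generated by $B$, and restrict $\equiv$ and the groups $K_e$ to it. Call a word of $B^*$ *small* if its content is not $B$.

**Small words.** For each $b\in B$, take the morphism given by induction for $B\setminus\{b\}$, and extend it by sending $b$ to a new zero. Let $\mu$ be the product of these morphisms and $\theta$. Then $\mu$ is good and evaluates small paths. Its kernels at idempotents of content $B$ are trivial.

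**First and last occurrences.** We use a device familiar from [1, 11]. For a good $\lambda$, let $\lambda^+(w)$ consist of $\lambda(w)$ and the set

$$\{(\lambda(p),a,\lambda(q)):\ w=paq,\ \ a\notin\operatorname{alph}(p)\text{ or }a\notin\operatorname{alph}(q)\}.$$

Since $\lambda$ determines content, the values $\lambda^+(u)$ and $\lambda^+(v)$ determine $\lambda^+(uv)$. So $\lambda^+$ is a morphism onto a finite monoid.

Suppose $\lambda^+(z)$ is idempotent and $\lambda(w)=\lambda(z)$. No first or last occurrence of a letter in $zwz$ lies in $w$, so $\lambda^+(zwz)=\lambda^+(zzz)=\lambda^+(z)$. The projection $\lambda^+(B^*)\to\lambda(B^*)$ therefore has trivial kernels. By Lemma 3, the kernels of $\lambda^+$ embed in the corresponding kernels of $\lambda$.

Let $\nu$ be obtained from $\mu$ by applying this construction $|A|$ times. The next lemma replaces Step 1.

**Lemma 5.** *Let $u,v$ be coterminal paths with values $s,t$ and $\nu(u)=\nu(v)$. Then $t\in sC\cap Cs$. If $s\ne t$, then $s$ is regular.*

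*Proof.* Write $u=u_0a_1u_1\cdots a_ju_j$, where the $a_i$ are the letters at which the $\mathcal R$-class of the prefix value changes. Then $j<|A|$, and $a_i\notin\operatorname{alph}(u_{i-1})$ by Lemma 4.

Applying the definition of $\lambda^+$ a total of $j$ times gives $v=v_0a_1v_1\cdots a_jv_j$ with $\mu(u_i)=\mu(v_i)$. The paths $u_i,v_i$ are coterminal, and they are small for $i<j$. So $s=x[u_j]$ and $t=x[v_j]$, where $x=[u_0a_1\cdots u_{j-1}a_j]$ is $\mathcal R$-equivalent to $s$. Thus $t\in sC$, and dually $t\in Cs$.

If $s\ne t$, then $u_j$ contains every letter of $B$, so it passes through the source of $s$. Since $x[u_j]\,\mathcal R\,x$, it extends to a closed path. Hence there is an arrow $y$ from the target of $s$ to its source. Applying Lemma 4 one letter at a time gives $sys\,\mathcal R\,s$, say $s=sysy'$. Iterating gives $s=(sy)^ns(y')^n$. So $s=(sy)^ns$ when $(sy)^n$ is idempotent, and $s$ is regular. ∎

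**A delayed group coordinate.** For a word $p$, write $p=p^\circ z$, where $z$ is its longest small suffix. Either $p^\circ$ is empty, or it ends with the last occurrence of the unique letter missing from $z$. So $\nu^+(p)$ determines $\nu(p^\circ)$, $\nu(z)$ and the last letter of $p^\circ$, if there is one.

Fix an idempotent $e$, with $R$ and $\kappa$ as in Step 2. Let $p_1,p_2$ be coterminal paths with $\nu^+(p_1)=\nu^+(p_2)$ and $e[p_1]\in R$. Then there is $k\in K_e$ with

$$e[p_2^\circ]=k\,e[p_1^\circ]\qquad\text{and}\qquad e[p_2]=k\,e[p_1].\tag{A.1}$$

For the first equation, prefix $p_1^\circ$ and $p_2^\circ$ by a path over $B$ of value $e$, and apply Lemma 5, (3.1) and (5.2). The second follows because the two small suffixes have equal values. By freeness, the second equation determines $k$.

For paths $pa$ with $e[pa]\in R$, put

$$\gamma(\nu^+(p),a,n)=\kappa(e[p^\circ])^{-1}\,\kappa(e[(pa)^\circ]).$$

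Give all other triples the identity label. This is well defined, because (A.1) gives the same $k$ for $(p_1,p_2)$ and for $(p_1a,p_2a)$. For a path $w$ with value in $R$, the product telescopes to $\gamma(w)=\kappa(e)^{-1}\kappa(e[w^\circ])$.

Put $\lambda_e=(\nu^+)^\gamma$. Let $u,v$ be coterminal paths with $\lambda_e(u)=\lambda_e(v)$ and $[u]\in R$. By Lemma 5, $e[v]=[v]$. So (A.1) gives $[v]=k[u]\in R$, and $\gamma(u)=\gamma(v)$ forces $k=e$. Thus $[u]=[v]$.

Every regular arrow is $\mathcal R$-equivalent to an idempotent, and Lemma 5 handles the other arrows. So the product of all the $\lambda_e$ evaluates every path over $B$.

**Each $\lambda_e$ is good.** Let $\pi:\lambda_e(B^*)\to\nu^+(B^*)$ be the projection. Let $\varepsilon$ be an idempotent of its domain and put $h=\pi(\varepsilon)$. Both $\ker_\varepsilon\pi$ and the kernel of $\nu^+$ at $h$ lie in $\mathbf H$. By Lemma 3 it suffices to show that one of them is trivial.

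If $h$ has content $B$, the second is trivial, since it embeds in the corresponding kernel of $\mu$.

Otherwise, let $w$ be any word with $\nu^+(w)=h$. Each factor of $\gamma_{mh,hn}(w)$ has the form $\gamma(\nu^+(p),a,n')$, where $p$ ends with a small word $ww_1$ and $w_1a$ is a prefix of $w$. So $a$ occurs in the longest small suffix of $p$. This property depends only on $\nu^+(p)$, and it implies $(pa)^\circ=p^\circ$. All these labels are therefore the identity, and $\ker_\varepsilon\pi$ is trivial by Lemma 2.

This completes the induction and proves Theorem B. ∎
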